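\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathbf L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Inverse transmission problems in an unknown medium]{Inverse transmission problems for magnetic Schr\"odinger operators in an unknown medium}
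\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a magnetic Schr\"odinger operator with bounded complex potentials in dimension $n\ge2$, with a $2\times2$ matrix linking the Cauchy data on the two sides of the boundary of a Lipschitz obstacle. We prove that measurements on any open part of the outer boundary determine the obstacle, the matrix, and the potentials both inside and outside the obstacle, up to gauge. Neither self-adjointness nor a jump in the leading coefficient is needed. The result holds in the whole range in which the direct problem is Fredholm, including negative contrasts, and it fails at the contrast $-1$. A corresponding result is obtained for scattering at one frequency.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected Lipschitz domain, and let the obstacle $D\Subset\Omega$ be an open set, possibly empty, with Lipschitz boundary. Neither $D^-=D$ nor $D^+=\Omega\setminus\overline D$ has to be connected. Given $A\in L^\infty(\Omega,\C^n)$ and $q\in L^\infty(\Omega,\C)$, we consider functions $u\in H^1(\Omega\setminus\p D)$ such that
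\begin{equation}\label{eq}
\mathcal L_{A,q}u:=-(\nabla+iA)^2u+qu=0\quad\text{in }\Omega\setminus\p D.
\end{equation}
Write $u^\pm=u|_{D^\pm}$, and let $\nu$ be the outer unit normal of $D$ and of $\Omega$. Green's formula defines the traces $Nu^\pm=(\p_\nu+iA\cdot\nu)u^\pm$ in $H^{-1/2}$. We impose the transmission conditions
\begin{equation}\label{tc}
\begin{pmatrix}u^+\\Nu^+\end{pmatrix}=\cM\begin{pmatrix}u^-\\Nu^-\end{pmatrix}\quad\text{on }\p D,\qquad
\cM=\begin{pmatrix}a&d\\c&b\end{pmatrix}.
\end{equation}
The entries of $\cM$ are complex functions on $\p D$. We assume throughout that $c$ is bounded, that $a$, $b$, $d$ and $\det\cM$ are Lipschitz, that $\det\cM$ has no zeros, and that
\[
\Gamma=\{x\in\p D:d(x)\ne0\}
\]
is a union of connected components of $\p D$. The case $d=0$ is that of Isakov \cite{I08} and Krupchyk \cite{K}. The case $d\neq0$ includes contact resistance and $\delta'$--interactions.

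We call $\cP=(D,A,q,\cM)$ a transmission problem. For a nonempty open set $\gamma\subset\p\Omega$, its Cauchy data are
\[
\mathcal C_\gamma(\cP)=\{(u|_{\p\Omega},Nu|_\gamma):u\text{ solves \eqref{eq}, \eqref{tc}},\ \supp(u|_{\p\Omega})\subset\gamma\}.
\]
We say that $\cP$ is \emph{elliptic} if its Dirichlet problem is Fredholm, in the variational sense of Section \ref{s:direct}. By Proposition \ref{p:fred}, this is so whenever $b/a\notin(-\infty,0)$ on $\p D\setminus\Gamma$. If $\p D$ is of class $C^1$, it is enough that $b/a\ne-1$ on $\p D\setminus\Gamma$.

There is one evident obstruction to recovering $\cP$. If $g^\pm$ are Lipschitz functions without zeros on $\overline{D^\pm}$ and $g^+=1$ on $\gamma$, then the substitution $u\mapsto u/g$ preserves the Cauchy data and replaces $(A,\cM)$ by $(A-ig^{-1}\nabla g,(g^-/g^+)\cM)$. In particular, a piece of $\p D$ on which $\cM$ is a scalar matrix is locally not an interface at all. We call the obstacle \emph{genuine} if there is no nonempty open subset of $\p D$ on which $\cM$ is scalar almost everywhere. Our main result says that there is no other obstruction.

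\begin{thm}\label{t:main}
Let $n\ge2$, let $\cP_j=(D_j,A_j,q_j,\cM_j)$, $j=1,2$, be elliptic transmission problems in $\Omega$, and let $\gamma\subset\p\Omega$ be open and nonempty. Then $\mathcal C_\gamma(\cP_1)=\mathcal C_\gamma(\cP_2)$ if and only if there is a locally Lipschitz function $g$ on $\Omega\setminus(\p D_1\cup\p D_2)$, with $g$, $1/g$, $\nabla g$ bounded and $g=1$ on $\gamma$, such that
\begin{equation}\label{concl1}
A_2=A_1-ig^{-1}\nabla g,\qquad q_2=q_1\quad\text{a.e. in }\Omega,
\end{equation}
and $u\mapsto gu$ maps the solutions of $\cP_2$ onto those of $\cP_1$.

If the Cauchy data agree and both obstacles are genuine, then moreover
\begin{equation}\label{concl2}
D_1=D_2,\qquad \cM_2=(g^-/g^+)\,\cM_1\quad\text{on }\p D_1.
\end{equation}
\end{thm}

Ellipticity cannot be omitted. In Appendix \ref{s:shell} we recall that spherical shells with $a=1$, $b=-1$, $d=0$ and a suitable $c$ are invisible. Thus, for $C^1$ obstacles with $d=0$ and a given constant contrast $b/a$, uniqueness holds exactly when the contrast is not $-1$. We do not treat a coefficient $d$ that vanishes on only part of a component of $\p D$.

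Let us compare Theorem \ref{t:main} with \cite[Theorem 1.1]{K}. There $n\ge3$, $d=0$, the sets $\p\Omega$ and $D^+$ are connected, and the potentials outside the obstacle are \emph{known}. All coefficients are real, $A$ is Lipschitz on each side, $c$ is continuous, and $a,b\in C^{1,1}$ are positive with $ab=1$ and $a\neq1$. The interior potentials are recovered when $\p D\in C^{1,1}$. None of these assumptions is made here. Under them, \eqref{concl1} gives $g^+=1$, and \eqref{concl2} then gives $g^-=1$ on $\p D$. Hence $\cM_1=\cM_2$ and $g=e^{i\psi}$ with $\psi=0$ outside $D$. This is the conclusion of \cite{K}, now for Lipschitz obstacles.

Our second result concerns scattering in $\R^n$. Let $D$ be bounded, let $A$ and $q$ have compact support, and let $k>0$. We say that $\cP$ is \emph{well posed at $k$} if it is elliptic and, for each compactly supported $f\in L^2$, the equation $(\mathcal L_{A,q}-k^2)u=f$ has exactly one solution satisfying \eqref{tc} and the Sommerfeld radiation condition. Each incident plane wave then produces a scattered wave, whose far field is the scattering amplitude.

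\begin{thm}\label{t:scat}
Let $n\ge2$, and let $\cP_1$, $\cP_2$ be well posed at $k>0$. If their scattering amplitudes at this frequency agree for all incident and observed directions, then the conclusions of Theorem \ref{t:main} hold in $\R^n$, with $g=1$ near infinity.
\end{thm}

The recovery of a penetrable obstacle in a known background by singular solutions is due to Isakov \cite{I88,I08}. See also \cite{K,OD,Va,WY} for various transmission conditions. Interfaces carrying only a $\delta$--interaction were recovered from full data, together with an electric potential, in \cite{CG,MPS}. Without an interface, full data determine bounded magnetic and electric potentials up to gauge when $n\ge3$ \cite{KU}. For local data in the plane, see \cite{IUY} for more regular coefficients and \cite{Ha} for bounded conductivities.

For $n\ge3$, arbitrary local data became accessible only recently, with the solution of the smooth anisotropic Calder\'on problem by OpenAI \cite{OA}. C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} then recovered smooth complex magnetic and electric potentials, and also bounded electric potentials when a smooth magnetic potential is given. Another approach is developed in \cite{FK}. The operators in these three papers have smooth terms of first and second order, and no interfaces.

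Our proof follows the scheme of \cite{OA}, and we take the following ideas from that work. Two Green kernels which agree on one side of a surface are combined into a mixed kernel. This kernel is continued towards the diagonal through tubes with a logarithmically concave radius. The resulting transfer of solutions is estimated on shrinking balls by comparing raising and lowering operators on spherical harmonics, as in tensor tomography \cite{GK,PSU}. We use no theorem of \cite{OA,CFKU}. We need their scheme for operators with bounded first order terms and potentials in $W^{-1,\infty}$, a class which contains the surface term $c\,dS$, and in all dimensions $n\ge2$, so we prove the local result in that generality. The other main step is the passage through an interface. There we determine the jump of the leading coefficient and then remove the interface by altering the part of the medium which is already known.

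Sections \ref{s:prelim} and \ref{s:direct} contain preliminaries and the direct problem. In Section \ref{s:inverse} we deduce Theorem \ref{t:main} from the local result, which is proved in Sections \ref{s:kernel} and \ref{s:balls}. Theorem \ref{t:scat} is proved in Section \ref{s:scat}.

\section{Preliminaries}\label{s:prelim}

\subsection{Regular operators}
Dualities are bilinear, and $L^t$ is the transpose of $L$. Consider an operator with complex coefficients,
\begin{equation}\label{form}
\langle Lw,v\rangle=\int\big(\sigma\nabla w\cdot\nabla v+vZ\cdot\nabla w+wZ'\cdot\nabla v+Vwv\big)\,dx.
\end{equation}
We call $L$ \emph{regular} in an open set if $Z,Z',V$ are locally bounded there and $\sigma$ is locally Lipschitz without zeros. This class is preserved by transposition, by conformal changes of variables in \eqref{form}, and by $L\mapsto hLg$, where $g,h$ are locally Lipschitz without zeros. The operator determines $\sigma$ and $Z-Z'$. Thus $L_2=hL_1g$ implies
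\begin{equation}\label{loggrad}
gh=\frac{\sigma_2}{\sigma_1},\qquad \frac{\nabla h}h-\frac{\nabla g}g=\frac{Z_2-Z_2'}{\sigma_2}-\frac{Z_1-Z_1'}{\sigma_1}.
\end{equation}
These identities bound $\nabla g/g$ and $\nabla h/h$ in terms of the coefficients.

A bounded potential $c$ on a Lipschitz graph $S=\{x_n=\varphi(x')\}$ is locally of the form \eqref{form}, since
\begin{equation}\label{shell}
\int_Scwv\,dS=-\int_{x_n>\varphi(x')}c(x')\sqrt{1+|\nabla\varphi|^2}\;\p_n(wv)\,dx .
\end{equation}

If $L$ is regular, then $\sigma^{-1}L$ has principal part $-\Delta$. By the $L^r$ theory of the Laplacian, $H^1_{\rm loc}$ solutions of $Lw=0$ belong to $W^{1,r}_{\rm loc}$ for all $r<\infty$, with interior estimates in terms of $\|w\|_{L^2}$. Near each point there is a solution without zeros. Indeed, the solution with boundary value $1$ on a small ball tends to $1$ after rescaling, as the radius tends to zero.

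\subsection{Carleman weights}
A smooth real function $\varphi$ is \emph{subelliptic} if $\nabla\varphi\ne0$ and its Hessian $\varphi''$ has positive trace on every two-plane containing $\nabla\varphi$. This is H\"ormander's bracket condition for $\Delta$, and it is conformally invariant. By a \emph{Carleman weight} we mean a function which is locally the maximum of finitely many subelliptic functions.

Let $L$ be regular, let $\varphi$ be a Carleman weight, and let $w\in H^1$ be supported in a fixed compact set, with $Lw=f+\div F$. Then for large $\tau$,
\begin{equation}\label{carl}
\tau^{3/2}\|e^{\tau\varphi}w\|_{L^2}+\tau^{1/2}\|e^{\tau\varphi}\nabla w\|_{L^2}\le C\big(\|e^{\tau\varphi}f\|_{L^2}+\tau\|e^{\tau\varphi}F\|_{L^2}\big).
\end{equation}
For $L=-\Delta$ and subelliptic $\varphi$ this is the classical Carleman estimate \cite[Section 28.2]{Ho}, with the Sobolev index shifted by one as in \cite{ST}. Adding the estimates for several weights gives the estimate for their maximum. The gain of $\tau^{1/2}$ absorbs the lower order terms and the errors from a partition of unity. In particular,
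\begin{equation}\label{carl2}
\|e^{\tau\varphi}w\|_{H^1}\le C\tau^{1/2}\|e^{\tau\varphi}Lw\|_{H^{-1}}.
\end{equation}
As usual, \eqref{carl} gives unique continuation from open sets for regular operators.

\section{Direct transmission problem}\label{s:direct}

A \emph{trial function} is an $H^1$ function $u$ off $\p D$ with $u^+=au^-$ on $\p D\setminus\Gamma$. A \emph{test function} is an $H^1$ function $v$ off $\p D$ with $v^-=bv^+$ on $\p D\setminus\Gamma$. Gradients and $H^1$ norms are taken off the interface. Set
\begin{equation}\label{B}
\begin{aligned}
\cB(u,v)={}&\int\big((\nabla+iA)u\cdot(\nabla-iA)v+quv\big)\,dx\\
&+\int_{\p D}cu^-v^+\,dS+\int_\Gamma d^{-1}(u^+-au^-)(bv^+-v^-)\,dS.
\end{aligned}
\end{equation}
By Green's formula, the solutions of $\cP$ are the trial functions $u$ such that $\cB(u,v)=0$ for all test functions with compact support in $\Omega$. Let $\cU$ and $\cV$ be the spaces of trial and test functions with zero boundary values on $\p\Omega$. Then $\cB$ defines an operator $\LL:\cU\to\cV^*$, and $\cP$ is elliptic if $\LL$ is Fredholm.

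We next describe $\cB$ locally. By a \emph{cylinder} with centre $x_1$ we mean a set $Q=\{|x'|<r,\ |x_n-\varphi(x')|<r\}$ in Euclidean coordinates centred at $x_1$, where $\varphi$ is Lipschitz and $\varphi(0)=0$. The graph $S$ of $\varphi$ divides it into two parts $Q^\pm$. Consider \eqref{form} with bounded coefficients, where $\sigma$ is Lipschitz and bounded away from zero in each of $Q^\pm$. We say that the interface $S$ is
\begin{itemize}
\item \emph{perfect}, if the form is \eqref{form} and $w,v\in H^1(Q)$;
\item \emph{broken}, if $w,v\in H^1(Q\setminus S)$ and the form is \eqref{form} plus
\[
\int_S\big(\theta^{++}w^+v^++\theta^{+-}w^+v^-+\theta^{-+}w^-v^++\theta^{--}w^-v^-\big)\,dS,
\]
where $\theta^{++},\theta^{--}$ are bounded, and $\theta^{+-},\theta^{-+}$ are Lipschitz and bounded away from zero.
\end{itemize}
Here $w^\pm$ are the traces from $Q^\pm$. Both classes are preserved by transposition and by interchanging the two sides.

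Near a point of $\Gamma$ the form $\cB$ has a broken interface, with off-diagonal coefficients $-1/d$ and $-\det\cM/d$. Near a point of $\p D\setminus\Gamma$, extend $a,b$ to Lipschitz functions, and put $(\alpha,\beta)=(1/a,b)$ in $D^-$ and $(\alpha,\beta)=(1,1)$ in $D^+$. By \eqref{shell}, the form $\cB(\alpha w,\beta v)$ has a perfect interface, with $\sigma=\alpha\beta$. Near all other points put $\alpha=\beta=1$. A \emph{frame} is any pair obtained by multiplying $\alpha$ and $\beta$ by Lipschitz functions bounded away from zero. Near $\Gamma$ these factors may be chosen separately on the two sides. We write $L$ for the local operator defined by $\cB$, in the original variables or in a frame.

\begin{prop}\label{p:fred}
The operator $\LL$ is Fredholm if and only if, for each $x\in\p D$ and all $w$ supported sufficiently close to $x$, we have in a frame
\begin{equation}\label{loc}
\|w\|_{H^1}\le C\sup_{\|v\|_{H^1}\le1}\Big|\int\sigma\nabla w\cdot\nabla v\,dx\Big|,
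\end{equation}
where $v$ has compact support in the domain of the frame. This estimate holds at a broken interface. At a perfect interface it holds if the ratio of the one-sided limits $\sigma^\pm(x)$ is not negative. If the interface is $C^1$, it holds whenever this ratio is not $-1$.
\end{prop}

\begin{proof}
The lower order terms, the surface terms and the commutators with cutoff functions are compact. Unit vectors whose supports shrink to a point tend weakly to zero, so the Fredholm property implies \eqref{loc}. Conversely, \eqref{loc} is trivial away from $\p D$. It is also the same condition for $\LL$ and $\LL^t$, because $w$ and $v$ range over the same local space. A partition of unity gives a priori estimates modulo compact terms for both operators, so $\LL$ is Fredholm.

The estimate \eqref{loc} is stable under small $L^\infty$ perturbations of the coefficients, so we may take $\sigma^\pm$ constant. At a broken interface take $v=\overline w/\sigma$. If $\sigma^+/\sigma^-$ is not negative, both values lie in an open half-plane with the origin on its edge, and we take $v=\overline w$. A $C^1$ interface can be flattened at the cost of a small perturbation. Then write $w=w_0+w_1$, where $w_1$ is the harmonic extension of the trace of $w$ to both half-spaces. For $v=\overline{w_0}/\sigma+2\overline{w_1}/(\sigma^++\sigma^-)$ the integral in \eqref{loc} equals $\|\nabla w\|_{L^2}^2$. It remains to subtract a constant from $v$ and cut it off.
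\end{proof}

Thus ellipticity does not depend on $\Omega$, $A$ or $q$. The criterion uses no regularity of $\p\Omega$ if the boundary condition is understood in the sense of $H_0^1$. Its proof also applies to the local modifications of $\LL$ made in Section \ref{s:inverse}.

\begin{lem}\label{l:ucp}
A solution of $Lw=0$ or $L^tw=0$ in a connected open set vanishes identically if it vanishes in a nonempty open subset.
\end{lem}

\begin{proof}
It suffices to pass from $Q^+$ to $Q^-$. Let $w=0$ in $Q^+$. If $S$ is broken, testing on the side $Q^+$ gives $\theta^{-+}w^-=0$. So in both cases $w\in H^1(Q)$ and $w|_S=0$. The equation is then unchanged if we replace $\sigma$ in $Q^+$ by a Lipschitz extension of $\sigma|_{Q^-}$. The new equation is regular near $S$, and the claim follows.
\end{proof}

\section{The inverse problem on a bounded domain. Proof of Theorem \ref{t:main}}\label{s:inverse}

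\subsection{Green operators}
A \emph{Green operator} for a regular operator $L$ in an open set $M$ is a continuous map $G:H^{-1}_{\rm comp}(M)\to H^1_{\rm loc}(M)$ such that $LGf=f$, and $GLw=w$ for compactly supported $w$. For a transmission problem the definition is the same, with trial functions and functionals on test functions. We say that $G_1=G_2$ on $O\times O$ if $G_1f=G_2f$ in $O$ for all $f\in C_0^\infty(O)$. The following local result is proved in Sections \ref{s:kernel} and \ref{s:balls}.

\begin{prop}\label{p:local}
Let $B$ be an open ball and $x_0\in\p B$. Let $L_1,L_2$ be regular near $\overline B$, with Green operators $G_1,G_2$. Suppose that $L_1=L_2$ in $B$ and $G_1=G_2$ on $B\times B$. Then near $x_0$ there are Lipschitz functions $g,h$ without zeros, equal to $1$ in $B$, such that $L_2=hL_1g$.
\end{prop}

To construct Green operators without assuming unique solvability, we use the next lemma.

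\begin{lem}\label{l:green}
Let $\LL_j:\cU_j\to\cV_j^*$, $j=1,2$, be Fredholm, where $\cU_j,\cV_j$ are Hilbert spaces of functions with continuous restriction maps to $L^2(O)$. Let $B_0\Subset O$ be a ball. Suppose that no nonzero element of $\ker\LL_j$ or $\ker\LL_j^t$ vanishes in $B_0$, and that
\begin{equation}\label{rel}
\{u|_O:\LL_1u=f\}=\{u|_O:\LL_2u=f\},\qquad f\in L^2(O).
\end{equation}
Then there are finitely many $\psi_l,\phi_l\in C_0^\infty(B_0)$ such that both operators become invertible when we impose $\int u\psi_l=0$ on $\cU_j$ and $\int v\phi_l=0$ on $\cV_j$. The inverses satisfy $G_1=G_2$ on $O\times O$.
\end{lem}

\begin{proof}
The two kernels restrict injectively to the same space of functions in $B_0$. Choose the $\psi_l$ to form a basis of its dual. The space $C_0^\infty(B_0)$ and the range of $\LL_j$ together span $\cV_j^*$, and by \eqref{rel} their intersection does not depend on $j$. Choose the $\phi_l$ to span a complement of this intersection in $C_0^\infty(B_0)$. Then $G_jf$ is the unique $u$ with $\int u\psi_l=0$ and $\LL_ju-f\in\operatorname{span}\{\phi_l\}$. The last claim follows from \eqref{rel}.
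\end{proof}

The sufficiency in Theorem \ref{t:main} is clear. From now on assume that $\mathcal C_\gamma(\cP_1)=\mathcal C_\gamma(\cP_2)$. Take a small ball $B_\gamma$ centred on $\gamma$ with $\overline{B_\gamma}\cap\p\Omega\subset\gamma$, and set
\[
\widetilde\Omega=\Omega\cup B_\gamma,\qquad O=B_\gamma\setminus\overline\Omega .
\]
Extend the potentials by zero, and let $\LL_j$ be the operators of the two problems in $\widetilde\Omega$. The traces on $\p\Omega$ of their trial and test functions are supported in $\gamma$. If $\LL_1u=f\in L^2(O)$, replace $u|_\Omega$ by a solution of $\cP_2$ with the same Cauchy data. The result solves $\LL_2u=f$. By symmetry we get \eqref{rel}.

Fix a ball $B_0\Subset O$. By Lemmas \ref{l:ucp} and \ref{l:green} we may pass to subspaces on which $\LL_1$ and $\LL_2$ are invertible. Their inverses $G_j$ agree on $O\times O$, and are Green operators in the connected set $M=\widetilde\Omega\setminus\overline{B_0}$.

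\subsection{Propagation of the gauge}
In this subsection $M$ is any connected open set, and $L_1,L_2$ are either two regular operators or the operators of two transmission problems in $M$, with Green operators $G_1,G_2$.

A \emph{gauge} in an open set is a pair $(g,h)$ with $L_2=hL_1g$ there. For regular operators we require $g,h$ to be locally Lipschitz without zeros. For transmission problems we require that $\Gamma_1=\Gamma_2$ in this set, and that $(g\alpha,h\beta)$ be a frame for $\cP_1$ whenever $(\alpha,\beta)$ is a frame for $\cP_2$.

Suppose that $L_1=L_2$ is regular in a nonempty open set $O_0\subset M$, and that $G_1=G_2$ on $O_0\times O_0$. Fix a ball $B_1\Subset O_0$. Call an open set \emph{matched} if it carries a gauge for which
\begin{equation}\label{match}
G_1f=gG_2f\quad\text{in this set, for all }f\in C_0^\infty(B_1).
\end{equation}
Thus $O_0$ is matched, with the gauge $(1,1)$.

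Such a gauge is unique. By \eqref{loggrad} it suffices to consider $g$. If there were two choices, all the $G_2f$ would vanish in a small ball $B$ in which $L_2$ is regular and has a solution $w$ without zeros. For $\phi\in C_0^\infty(B)$, the function $G_2^t\phi$ would vanish in $B_1$, and so would have compact support in $B$ by unique continuation. Then $\int\phi w=0$ for all such $\phi$, which is absurd. It follows that the union of all matched sets is matched. Let $U$ be its component containing $B_1$.

\begin{lem}\label{l:prop}
{\rm(i)} We have $G_1=gG_2h$ on $U\times U$.

{\rm(ii)} If a connected open set $O'\subset M\setminus B_1$ carries a gauge which agrees with that of $U$ in a nonempty open subset of $O'\cap U$, then $O'\subset U$.

{\rm(iii)} There is no point of $\p U\cap M$ near which both operators are regular. In particular, $U=M$ for regular operators.
\end{lem}

\begin{proof}
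(i) For $f\in C_0^\infty(B_1)$, both $G_1^tf$ and $hG_2^tf$ solve $L_1^tv=f$ in $U$. They agree in $B_1$, hence in $U$. Transposing, $G_1\phi=G_2(h\phi)$ in $B_1$ for $\phi\in C_0^\infty(U)$. Now $G_1\phi$ and $gG_2(h\phi)$ both solve $L_1w=\phi$ in $U$, and we use unique continuation again.

(ii) The difference of the two sides of \eqref{match} solves $L_1w=0$ in $O'$ and vanishes in an open subset.

(iii) Near such a point there is a small ball $B\subset U$ whose boundary contains a point $x_0\notin U$. By \eqref{loggrad}, $\log g$ and $\log h$ are Lipschitz in $B$. Extend them from $B$ to Lipschitz functions on $\R^n$. By (i), Proposition \ref{p:local} applies to $hL_1g$ and $L_2$, with the Green operators $g^{-1}G_1h^{-1}$ and $G_2$. So the gauge extends from $B$ to a neighbourhood of $x_0$, and (ii) gives $x_0\in U$, a contradiction.
\end{proof}

\subsection{Passage through an interface}
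We return to the invertible operators $\LL_j$.

\begin{prop}\label{p:cross}
Let $Q\Subset M$ be a cylinder with centre $x_1$. Suppose that in suitable frames each $L_j$ has a perfect or a broken interface on $S$, that $L_1=L_2$ in $Q^+$, and that $G_1=G_2$ on $Q^+\times Q^+$. Then the two interfaces are of the same type, and near $x_1$ there is a gauge which equals $(1,1)$ in $Q^+$, in these frames.
\end{prop}

\begin{proof}
Since $C_0^\infty(Q^+)$ is dense in $H^1(Q^+)^*$, we have
\begin{equation}\label{dual}
G_1f=G_2f\quad\text{in }Q^+,\qquad f\in H^1(Q^+)^*.
\end{equation}
Write $\sigma^+$ for the common leading coefficient in $Q^+$, and $\sigma_j^-$ for those in $Q^-$.

\emph{Step 1. If one interface is perfect, then so is the other, and $\sigma_1^-=\sigma_2^-$ on $S$.}
Suppose that the interface of $L_2$ is perfect. Take as the origin a point of $S$ where the graph is differentiable, and let $H^\pm$ be the tangent half-spaces. Choose a smooth vector field $F$, supported in a ball inside $H^+$, with $\int F\ne0$. For small $\eps>0$ let
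\[
f_\eps(v)=\eps^{-n/2}\int F(x/\eps)\cdot\nabla v\,dx,\qquad w_j=G_jf_\eps .
\]
The $w_j$ are bounded in $H^1$. Along a subsequence, the fields $\eps^{n/2}(1_Q\nabla w_j)(\eps\,\cdot)$ converge weakly in $L^2(\R^n)$ to fields $\Xi_j$, and $\Xi_1=\Xi_2$ in $H^+$ by \eqref{dual}. For $v\in C_0^\infty(\R^n)$, the functions $\eps^{1-n/2}v(x/\eps)$ tend weakly to zero in $H^1$. Testing with them, we get
\begin{equation}\label{blow}
\sigma^+(0)\int_{H^+}\Xi_j\cdot\nabla v+s_j\int_{H^-}\Xi_j\cdot\nabla v=\int F\cdot\nabla v.
\end{equation}
Here $s_j=\sigma_j^-(0)\neq0$ for a perfect interface. For a broken one we restrict the test functions to $Q^+$, and obtain \eqref{blow} with $s_j=0$.

For a perfect interface, $\Xi_j=\nabla u_j$ in $\R^n$, with $u_j$ harmonic in $H^-$. If both are perfect, then $u_1-u_2$ is constant in $H^+$. By odd reflection and Liouville's theorem, $\Xi_1=\Xi_2$ also in $H^-$. In either case \eqref{blow} gives $(s_1-s_2)\int_{H^-}\nabla u_2\cdot\nabla v=0$ for all $v$.

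If $s_1\ne s_2$, then $u_2$ is constant in $H^-$, say zero. Hence $\sigma^+(0)\Delta u_2=\div F$ in $\R^n$, and $u_2$ has compact support by analyticity. Testing with linear functions gives $\int F=0$, a contradiction. So $s_1=s_2$. This holds at almost every point of $S$, which proves the claim.

\emph{Step 2. Two perfect interfaces.}
Let $\sigma^*$ be a Lipschitz extension of $\sigma_2^-$. Near $x_1$ write $\sigma^+/\sigma^*=e^\zeta$, with $\zeta$ Lipschitz and $|\Im\zeta(x_1)|\le\pi$. Let $0\le\chi\le1$ be a cutoff function with small support, equal to $1$ near $x_1$. In both operators replace $\sigma^+$ by $e^{-\chi\zeta}\sigma^+$. This gives $\LL_j'=\LL_j+R$, where $R$ is the same bounded form on $H^1(Q^+)$ for both $j$.

At a point of $S\cap\supp\chi$ the new ratio of the one-sided limits is $e^{(1-\chi)\zeta}$. Either it is not negative, or it is as close to the old ratio as we please, provided that $\supp\chi$ is small. In the second case \eqref{loc} follows by perturbing the old estimate at $x_1$. So $\LL_j'$ is Fredholm by Proposition \ref{p:fred}.

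If $\LL_1'w_1=f\in L^2(Q^+)$, then $w_2=G_2(f-Rw_1)$ equals $w_1$ in $Q^+$ by \eqref{dual}, and therefore $\LL_2'w_2=f$. By symmetry, \eqref{rel} holds for the new operators in $Q^+$. A null vector of $\LL_j'$ or of its transpose which vanishes in a ball in $Q^+$ vanishes in $Q$. It is then a null vector for the old operator, so it is zero. Lemma \ref{l:green} now gives Green operators for the new operators in a smaller cylinder $Q_0$, which agree on $Q_0^+\times Q_0^+$.

Take $Q_0$ so small that $\chi=1$ there. By Step 1 the new operators are regular in $Q_0$. Lemma \ref{l:prop}(iii) provides a gauge for them in $Q_0$, equal to $(1,1)$ in $Q_0^+$. It leaves $R$ unchanged, so it is also a gauge for $L_1,L_2$.

\emph{Step 3. Two broken interfaces.}
Since $L_1=L_2$ in $Q^+$, the two volume forms over $Q^+$ differ by $\int_{Q^+}\div(Xwv)\,dx$, where $X$ and $\div X$ are bounded. Such a field has a bounded normal trace on $S$. After changing $\theta_1^{++}$, we may therefore assume that the volume forms over $Q^+$ agree. After changing the frame of $L_1$ in $Q^-$, we may also assume that $\theta^{+-}$ and $\theta^{-+}$ do not depend on $j$.

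Let $w_j=G_jf$ with $f\in H^1(Q^+)^*$. Testing on the side $Q^+$ and using \eqref{dual}, we get
\begin{equation}\label{traces}
(\theta_1^{++}-\theta_2^{++})w_1^+=\theta^{-+}(w_2^--w_1^-)\quad\text{on }S.
\end{equation}
Let $\phi$ be Lipschitz with compact support in $Q^+\cup S$, and extend it by zero. Then
\begin{equation}\label{Lphi}
\LL_j\phi=f_\phi+\theta_j^{++}\phi\,\delta^++\theta^{+-}\phi\,\delta^-,
\end{equation}
where $f_\phi\in H^1(Q^+)^*$ does not depend on $j$, and $\langle\psi\delta^\pm,v\rangle=\int_S\psi v^\pm dS$. Both traces of $G_jf_\phi-\phi$ are thus bounded in $H^{1/2}(S)$ by $C\|\phi\|_{L^2(S)}$. By \eqref{traces} with $f=f_\phi$, multiplication by $\theta_1^{++}-\theta_2^{++}$ is compact on $L^2(S)$. Hence $\theta_1^{++}=\theta_2^{++}$, and $w_1^-=w_2^-$ for every $f$.

Let $S_0\Subset S$ be the graph over a small disc about $x_1$, and put
\[
\pi w=(w|_{Q^+},w^-|_{S_0})\in H^1(Q^+)\times H^{1/2}(S_0).
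\]
We have shown that $\pi G_1f=\pi G_2f$ for $f\in H^1(Q^+)^*$. By \eqref{Lphi}, the same holds for $f=\theta^{+-}\phi\,\delta^-$. By density, $\pi G_1\pi^t=\pi G_2\pi^t$.

Multiply the test functions of both problems in $Q^+$ by a common constant, so that neither $\sigma^+/\sigma_1^-$ nor $\sigma^+/\sigma_2^-$ is negative at $x_1$. Now restrict both forms to the trial and test functions whose jump $\mathsf jw=(w^+-w^-)|_{S_0}$ is zero. If $S_0$ is small, \eqref{loc} holds near $\overline{S_0}$ with $v=\overline w$. So the restricted operators are Fredholm.

The map $\mathsf j$ is onto $H^{1/2}(S_0)$ and factors through $\pi$. A solution of the first restricted problem with source $f\in L^2(Q^+)$ therefore has the form $w_1=G_1(f+\mathsf j^t\psi)$. The function $w_2=G_2(f+\mathsf j^t\psi)$ satisfies $\pi w_2=\pi w_1$, so it solves the second restricted problem. This gives \eqref{rel}, and Lemma \ref{l:green} applies as in Step 2.

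The restricted operators have perfect interfaces near $x_1$. Steps 1 and 2 give a gauge $(g,h)$ for them near $x_1$, equal to $(1,1)$ in $Q^+$ and hence on $S$. For the original operators, the form $L_2-hL_1g$ then depends only on the restrictions of its arguments to $Q^-$. It vanishes on functions without a jump, so it vanishes identically.
\end{proof}

\subsection{Recovery of the obstacle and of the coefficients}
Apply Lemma \ref{l:prop} to the two transmission problems in $M=\widetilde\Omega\setminus\overline{B_0}$, with $O_0=O\setminus\overline{B_0}$. We claim that $U=M$. Otherwise $\Sigma=\p U\cap M$ is a nonempty subset of $\p D_1\cup\p D_2$. We shall find a cylinder $Q$ with centre $x_1\in\Sigma$ such that $Q^+\subset U$ and each $L_j$ has a perfect or a broken interface on $S$.

If some $x_1\in\Sigma$ lies on only one of the two interfaces, take a small cylinder for that interface. The other operator is regular there. Since $\Sigma\cap Q\subset S$, one of the two sides lies in $U$, and we call it $Q^+$.

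Otherwise $\Sigma\subset\p D_1\cap\p D_2$. Take any $x_1\in\Sigma$ and a small cylinder with $S=Q\cap\p D_1$. Again one side $Q^+$ lies in $U$, and there are two cases.
\begin{itemize}
\item If $Q^-\cap U=\emptyset$, then $S\subset\Sigma\subset\p D_2$. By invariance of domain, $\p D_2=S$ near $x_1$.
\item If $Q^-\subset U$, then $\Gamma_2\cap Q\subset S$, so near $x_1$ the set $\Gamma_2$ is empty or equal to $S$. Moreover, in a frame $\sigma_2=gh\sigma_1$ is locally Lipschitz in $Q^\pm$. Its gradient is essentially bounded, so it is Lipschitz in $Q^\pm$.
\end{itemize}
After shrinking $Q$, we have the required cylinder in all cases.

Written in frames, the gauge in $Q^+$ has Lipschitz logarithms by \eqref{loggrad}. Extend these to $Q$, and use them to change the frame of $L_1$. Then $L_1=L_2$ in $Q^+$, and $G_1=G_2$ on $Q^+\times Q^+$ by Lemma \ref{l:prop}(i). Proposition \ref{p:cross} and Lemma \ref{l:prop}(ii) give $x_1\in U$. This contradiction shows that $U=M$.

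In the original variables $h=1/g$. Thus $\Gamma_1=\Gamma_2$ and
\begin{equation}\label{BB}
\cB_2(u,v)=\cB_1(gu,v/g)
\end{equation}
for test functions $v$ with compact support in $M$. Away from the interfaces this gives \eqref{concl1}. In particular $\nabla g/g$ is bounded, so $g$ and $1/g$ are Lipschitz near $\p\Omega$, up to the boundary. By \eqref{BB}, multiplication by $g$ maps the solutions of $\cP_2$ onto those of $\cP_1$.

We have $g=1$ in $O_0$, hence on $B_\gamma\cap\p\Omega$. If $u_1,u_2$ are solutions which represent the same element of $\mathcal C_\gamma$, then $u_1-gu_2$ has zero Cauchy data on $B_\gamma\cap\p\Omega$. Extending it by zero and using Lemma \ref{l:ucp}, we get $u_1=gu_2$. So $(g-1)u_2=0$ on $\gamma$. By the Fredholm property, these traces $u_2|_{\p\Omega}$ have finite codimension among the $H^{1/2}$ functions supported in $\gamma$. Hence $g=1$ on $\gamma$.

Finally, suppose that the obstacles are genuine. By \eqref{concl1} the volume integrals in \eqref{BB} agree, and therefore so do the surface integrals. Near a point of $\p D_1\setminus\p D_2$ we would have $d_1=0$, $g^+=a_1g^-=b_1g^-$ and $c_1=0$, which is excluded. By symmetry $\p D_1=\p D_2$. The function $|1_{D_1}-1_{D_2}|$ then extends across this surface to a locally constant function in $\Omega$. It vanishes near $\p\Omega$, so $D_1=D_2$.

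Put $\vartheta=g^-/g^+$. Off $\Gamma_1$, the correspondence of trial and test functions gives $a_2=\vartheta a_1$ and $b_2=\vartheta b_1$, and the surface integrals give $c_2=\vartheta c_1$. On $\Gamma_1$, compare the coefficients of $u^+v^-$, $u^+v^+$, $u^-v^-$ and $u^-v^+$ in \eqref{BB}. They give, in this order, $d_2=\vartheta d_1$, $b_2=\vartheta b_1$, $a_2=\vartheta a_1$ and $c_2=\vartheta c_1$. This proves Theorem \ref{t:main}, given Proposition \ref{p:local}.

\section{Continuation of the mixed Green kernel}\label{s:kernel}

In this section and the next, the hypotheses of Proposition \ref{p:local} are in force.

\subsection{A Hartogs type lemma}
Let $P$ denote $L_2$ acting in $x$, and let $P'$ denote $L_1^t$ acting in $y$. A \emph{joint solution} is a function $H(x,y)$ which is locally in the Hilbert tensor product $H^1\otimes H^1$ and satisfies $PH=P'H=0$. By the interior estimates in each variable, this is the same as a continuous function which solves each equation for every fixed value of the other variable. Joint solutions have the unique continuation property in connected open sets, as one sees on products of balls. The next proof is a weighted version of Ehrenpreis' proof of Hartogs' theorem \cite{Eh}.

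\begin{lem}\label{l:hartogs}
Let $\varphi,\psi$ be Carleman weights in open sets $X,Y$ where the operators are regular. Put $\Phi(x,y)=\varphi(x)+\psi(y)$, and let $K\subset X$, $K'\subset Y$ be compact. Then every joint solution $H$ in $\{\Phi>0\}\setminus(K\times K')$ extends to a joint solution in $\{\Phi>0\}$.
\end{lem}

\begin{proof}
Fix $\eta>0$ and compact neighbourhoods $K_1\subset X$, $K_1'\subset Y$ of $K,K'$. Let $\chi$ be smooth, zero near $K\times K'$, with $1-\chi$ supported in $K_1\times K_1'$. Near $K_1\times K_1'$ choose a smooth $\theta$ which equals $1$ where $\Phi>\eta$ and vanishes near $\{\Phi\le0\}$. Set
\[
f=\theta P(\chi H),\qquad f'=\theta P'(\chi H),\qquad e=P'f-Pf'.
\]
These are supported in $K_1\times K_1'$, and $e$ is supported where $\Phi\le\eta$.

Give the elements of $H^{\pm1}(\R^n)$ supported in $K_1$ the norms $\|e^{\tau\varphi}\cdot\|_{H^{\pm1}}$, and do likewise in $y$ with $K_1'$ and $\psi$. By \eqref{carl2}, $P$ and $P'$ have left inverses $R_\tau$ and $R'_\tau$ between these spaces, with norms of polynomial growth in $\tau$. We let them act on the tensor products and put $v_\tau=R_\tau f$. Operators in different variables commute, so
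\[
P'v_\tau-f'=R_\tau e,\qquad Pv_\tau-f=R'_\tau(PR_\tau-1)e,\qquad v_{\tau+1}-v_\tau=R_\tau'(R_{\tau+1}-R_\tau)e.
\]
Splitting $e$ into pieces with small supports, we see that its weighted norm is $O(e^{2\eta\tau})$. The three right hand sides therefore tend to zero exponentially, locally in $\{\Phi>3\eta\}$. In that set $v_\tau$ converges along the integers to a solution of $Pv=f$, $P'v=f'$. Then $\chi H-v$ is a joint solution in $\{\Phi>3\eta\}$, equal to $H$ outside $K_1\times K_1'$.

Two such solutions, for different choices of $\eta,K_1,K_1'$, agree where both are defined. Indeed, for fixed $y$ their difference solves $Pw=0$ in a set $\{\varphi>{\rm const}\}$ and vanishes outside a compact subset of $X$. Cutting off and letting $\tau\to\infty$ in \eqref{carl} shows that it is zero. It remains to let $\eta\to0$ and to shrink $K_1,K_1'$.
\end{proof}

\subsection{Normalization and radius functions}
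Let $\B$ be the unit ball. We fix a small constant $\kappa>0$, depending only on $n$. We then put $\eps=\kappa/200$ and fix $\delta>0$ with $\eps\log(2\delta)<-6$.

Choose a M\"obius map which takes $B$ to the exterior of $\overline\B$ and $x_0$ to $-e_n$. Compose it with a hyperbolic automorphism of $\B$ fixing $\pm e_n$, so that the complement of a given neighbourhood of $x_0$ is mapped into $B(e_n,\delta)$. In the new variables the operators are regular and have Green operators in
\[
X=\{|x|<3\}\setminus\overline{B(e_n,\delta)}.
\]
Also $L_1=L_2$ in $X\setminus\overline\B$, and $G_1=G_2$ on $(X\setminus\overline\B)^2$.

By the interior estimates, $G_j$ has a continuous kernel off the diagonal, annihilated by $L_j$ in $x$ and by $L_j^t$ in $y$. Following \cite{OA}, define
\[
H(x,y)=\begin{cases}G_1(x,y),&x\notin\overline\B,\\G_2(x,y),&y\notin\overline\B.\end{cases}
\]
This is a joint solution in $X^2\setminus\overline\B{}^2$, off the diagonal.

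Put $s(x)=4-|x-e_n|^2$. On $\overline\B$ we have $s\ge0$, with equality only at $-e_n$, and $s\le2$ implies $x_n\le0$. For a parameter $N\ge1$, let $F:\R\to(0,\infty)$ be the inverse of $r\mapsto r+N^{-1}\log r$. For $|t|\le1$ define
\begin{equation}\label{rho}
\rho=\kappa F(s-t)^2,\qquad\ell=-\log\rho,\qquad\mu=\frac{d\log\rho}{ds}=\frac2{F(s-t)+1/N}.
\end{equation}
We have $\mu\le2N$ and $d\mu/ds=-\frac12\mu^2(1-\mu/2N)\le0$, while $s''=-2I$. Hence, for $|x|<2$ and $s\le3$,
\begin{equation}\label{rad}
\mu\ge\tfrac25,\qquad\rho\mu^2\le4\kappa,\qquad\ell''\ge2\mu I,\qquad|\p^j\ell|\le C_j\mu^j,\qquad|\p^j\mu|\le C_j\mu^{j+1}\quad(j\ge1).
\end{equation}
The constants do not depend on $N,t,\kappa$.

\subsection{Continuation to the diagonal}

\begin{prop}\label{p:cont}
There is a neighbourhood $O$ of $-e_n$ and a joint solution $H$ in $\{x\in O,\ 0<|x-y|<1/4\}$ such that $H=G_1$ for $x\notin\overline\B$.
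\end{prop}

\begin{proof}
\emph{Step 1. Fixed separation.} Let $\omega\perp\omega'$ be unit vectors, and put
\begin{gather*}
\psi_0(x)=\log|x-e_n|+|x-e_n|^2+|\omega'\cdot(x-e_n)|,\\
\varphi(x)=-\omega\cdot x+\eps\psi_0(x)-\kappa/4,\qquad\psi(y)=\omega\cdot y+\eps\psi_0(y).
\end{gather*}
Each of $\varphi,\psi$ is the maximum of two smooth functions whose Hessians have positive trace on every two-plane. Where one of these functions attains the maximum, its derivative in the direction $\omega'$ is not zero. So $\varphi,\psi$ are Carleman weights in $X$.

In $X$ we have $\psi_0\le20+\log|x-e_n|\le22$. Hence $\Phi<0$ on the diagonal, and also when $x$ or $y$ lies in $B(e_n,2\delta)$. Lemma \ref{l:hartogs} thus applies with $K=K'=\overline\B\setminus B(e_n,2\delta)$. In $X'=\{|x|<3,\ x_n<1/2\}$ we have $\psi_0>-1$, so $H$ extends to
\[
\{(x,y)\in X'\times X':\omega\cdot(y-x)>\kappa/2\}.
\]
A nonempty intersection of two such sets is convex, and it meets the complement of $\overline\B{}^2$, as we see by translating $x$ and $y$ in the direction $-e_n$. So the extensions agree, and $H$ is defined for $x,y\in X'$ with $|x-y|>\kappa/2$.

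\emph{Step 2. A point of contact.} Let $|x|<2$ and $x_n<1/4$. Define $r(x)$ as the infimum of those $r>0$ for which $H$ continues from $\{\kappa/2<|y-x'|<1/4\}$ to $\{r<|y-x'|<1/4\}$, with $x'$ ranging over some neighbourhood of $x$. Annuli are connected, so these continuations are unique, and they define $H$ for $r(x)<|y-x|<1/4$. The function $r$ is upper semicontinuous, $r\le\kappa/2$, and $r=0$ outside $\overline\B$.

We claim that $r<\rho$ on $\overline\B\cap\{s\le2\}$ for all $N\geq1$ and $|t|\le1$. This will prove the proposition, since for $t=1$ and $s<1$ we have $\rho\to0$ as $N\to\infty$.

Since $F(1)=1$, the inequality holds for $t=-1$, and on $\{s=2\}$ for all $t$. If the claim fails for some $N$, take the first $t$ for which it does. Then $r\le\rho$ in a neighbourhood of some point $x_*\in\overline\B\cap\{s<2\}$, with equality at $x_*$. We shall continue $H$ across each point $(x_*,y_*)$ with $|y_*-x_*|=\rho(x_*)$.

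\emph{Step 3. Continuation at the point of contact.} We have $2\le|\nabla s(x_*)|\le4$. Choose $x^\circ$ so that $\log|x-x^\circ|^2$ and $\log\rho$ have the same gradient at $x_*$. Then $\Lambda=|x_*-x^\circ|$ is comparable to $1/\mu(x_*)$. Use the conformal coordinates
\[
\xi=\Lambda\frac{x-x^\circ}{|x-x^\circ|^2},\qquad\eta=\Lambda\frac{y-x^\circ}{|y-x^\circ|^2},\qquad\text{and put}\quad\varrho(\xi)=\frac{\Lambda\rho(x)}{|x-x^\circ|^2}.
\]
The ball $B(x,\rho(x))$ becomes the ball with centre and radius
\[
\eta_0(\xi)=\frac{\xi}{1-\varrho^2|\xi|^{-2}},\qquad R(\xi)=\frac{\varrho}{1-\varrho^2|\xi|^{-2}}.
\]
At $\xi_*$ we have $|\xi_*|=1$, $\varrho\le C\kappa/\mu$ and $\nabla\varrho=0$. Up to an orthogonal conjugation,
\[
\varrho''(\xi_*)=-\varrho\Lambda^2\big(\ell''+2(\log|x-x^\circ|)''\big)(x_*).
\]
The Hessian of $\log|x-x^\circ|$ has nonnegative trace on every two-plane. By \eqref{rad}, $\varrho''(\xi_*)$ is therefore $O(\varrho)$, and its trace on every two-plane is at most $-\varrho/(C\mu)$.

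Write $\eta_*=\eta_0(\xi_*)+R(\xi_*)\omega$ with $|\omega|=1$, and let $\phi=\omega\cdot\eta_0+R$. At $\xi_*$ we have $\nabla\phi=\omega+O(\varrho^2)$ and $\phi''=\varrho''+O(\varrho^2)$. Since $\varrho^2\le C\kappa\varrho/\mu$, the function $-\phi$ is subelliptic near $\xi_*$ if $\kappa$ is small. So for $0<\eps_2\ll\eps_1\ll1$, the function
\[
\Phi_0=\big(-\phi(\xi)-\eps_1|\xi-\xi_*|^2\big)+\big(\omega\cdot\eta+\eps_2|\eta-\eta_*|^2\big)
\]
is a sum of two Carleman weights in a product of small balls about $\xi_*$ and $\eta_*$.

If $|y-x|\le\rho(x)$, then $\omega\cdot\eta-\phi\le-|\eta-\eta_0-R\omega|^2/(2R)$. With the above choice of $\eps_2$, it follows that
\[
\Phi_0\le-c\big(|\xi-\xi_*|^2+|\eta-\eta_*|^2\big)\quad\text{when }|y-x|\le\rho(x),
\]
for some $c>0$. For small $\eps_3>0$, Lemma \ref{l:hartogs} applies to $\Phi=\Phi_0+\eps_3$, with $K,K'$ balls of radius $O(\eps_3^{1/2})$. It gives a joint solution near $(x_*,y_*)$.

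Close to that point, this solution agrees with $H$ wherever $|y-x|>\rho(x)$. To see this, keep $x$ fixed and move $\eta$ in the direction $\omega$ until it leaves $K'$. Both $\Phi$ and $|\eta-\eta_0|$ increase along this path, so unique continuation in $y$ applies.

Take the domains of these local extensions to be products in the coordinates $x$, $(y-x)/|y-x|$ and $|y-x|/\rho(x)$. Each component of an overlap then meets $\{|y-x|>\rho(x)\}$, so the extensions agree. By compactness of the sphere, $r(x_*)<\rho(x_*)$. This contradiction proves the claim.
\end{proof}

\section{Estimates on shrinking balls. Proof of Proposition \ref{p:local}}\label{s:balls}

In this section $x$ ranges over $B(-e_n,1/4)$, and $\rho,\ell,\mu$ are given by \eqref{rho} with $0<t<1$. Thus $\mu\ge1$ and $\rho\le\kappa$. We put $\lambda=1/\rho$ and $\ell_i=\p_i\ell$, where $\p_i=\p/\p x_i$. Repeated indices are summed. The constants do not depend on $N$.

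\subsection{An estimate for harmonic polynomials}
Let $\cH_k$ be the space of complex harmonic polynomials in $z\in\R^n$, homogeneous of degree $k$. Let $\cH$ be the Hilbert sum of the $\cH_k$, $k\ge1$, with the norm
\[
|f|^2=\sum_kn_k\|f_k\|^2_{L^2(\p\B)},\qquad n_k=k+n/2-1.
\]
It is the space of harmonic functions in $H^1(\B)$ modulo constants, and $|f|\asymp\|\nabla f\|_{L^2(\B)}$. In this subsection $\langle\cdot,\cdot\rangle$ denotes Hermitian products and $\|\cdot\|$ is the norm of $L^2(dx;\cH)$. Define
\[
E=z\cdot\p_z,\qquad K_i=z_i(2E+n-2)-|z|^2\p_{z_i},\qquad M_{ji}=z_j\p_{z_i}-z_i\p_{z_j}.
\]
Then $K_i$ maps $\cH_k$ to $\cH_{k+1}$ and $M_{ji}$ preserves $\cH_k$, both with norm $O(k)$. Orthogonality of spherical harmonics gives $K_i^*=\p_{z_i}$ modulo constants. Hence $K_iK_i=0$. On $\cH_k$ a direct computation gives
\begin{equation}\label{comm}
\p_{z_i}K_j=K_j\p_{z_i}+2n_k\delta_{ij}+2M_{ji}.
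\end{equation}
It follows that for $f,\xi_1,\dots,\xi_n\in\cH_k$,
\begin{equation}\label{alg}
\sum_i|K_if|^2\ge2k^2|f|^2,\qquad\langle K_j\xi_i,K_i\xi_j\rangle\ge|K_i^*\xi_i|^2+2\mathcal R(\xi),
\end{equation}
where $\mathcal R(\xi)=k|\xi|^2+\langle M_{ji}\xi_i,\xi_j\rangle$. For $k=1$, the first term of \eqref{comm} gives a nonnegative contribution, which we have dropped.

Moreover $\mathcal R\ge0$. Indeed, on $\cH_k$ our product is a positive multiple of the Fischer product, in which $z_j$ is adjoint to $\p_{z_j}$. For that product,
\[
\langle M_{ji}\xi_i,\xi_j\rangle=|\p_{z_i}\xi_i|^2-\langle\p_{z_j}\xi_i,\p_{z_i}\xi_j\rangle\ge-\sum_{i,j}|\p_{z_j}\xi_i|^2=-k|\xi|^2.
\]

Now put $\nabla_i=\p_i-\ell_iE$. It commutes with $\lambda K_j$, so
\[
\mathsf P:=\sum_i(\nabla_i+\lambda K_i)^2=\square+2\cG,\qquad\text{where }\square=\nabla_i\nabla_i,\quad\cG=\lambda K_i\nabla_i .
\]

\begin{lem}\label{l:free}
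Let $m$ be smooth and compactly supported in $x$, with values in the domain of every power of $E$. Put $v=\lambda m$ and
\[
I_k^2=\int\big(k^3\mu|v_k|^2+k\mu^{-1}|\p v_k|^2\big)\,dx,\qquad I^2=\sum_kI_k^2 .
\]
If $\kappa$ is small, then $I\le C\|\mathsf Pm\|$. Furthermore, with $1/p_*=1/2-1/(4n)$,
\begin{equation}\label{Lp}
\|E^{5/4}v\|_{L^{p_*}}+\|E^{1/4}\p m\|_{L^{p_*}}\le C\|\mathsf Pm\|.
\end{equation}
\end{lem}

\begin{proof}
Let $\cG'=\cG^*-2\lambda\ell_iK_i^*$. On the component of degree $k$ we have $\cG m=K_iX_iv$ and $\cG'm=K_i^*X_i^*v$, with the scalar operators $X_i=\p_i-(k+1)\ell_i$. Since $[X_j^*,X_i]=2(k+1)\ell_{ij}$, integration by parts gives
\[
\|\cG m_k\|^2=\int\langle K_jX_i^*v_k,K_iX_j^*v_k\rangle\,dx+2(k+1)\int\ell_{ij}\langle K_iv_k,K_jv_k\rangle\,dx.
\]
By \eqref{alg} and \eqref{rad},
\[
\|\cG m_k\|^2-\|\cG'm_k\|^2\ge2\int\mathcal R(X^*v_k)\,dx+8k^3\int\mu|v_k|^2dx .
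\]
The array $M_{ji}$ is antisymmetric and $|\p\mu^{-1}|\le C$. Hence an integration by parts shows that $\int\mu^{-1}\langle M_{ji}\p_iv_k,\p_jv_k\rangle=O(k)\int|v_k||\p v_k|$. Also $X^*v_k=-\p v_k+O(k\mu)v_k$. Therefore
\[
\int\mathcal R(X^*v_k)\ge\int\mu^{-1}\mathcal R(X^*v_k)\ge\frac k2\int\mu^{-1}|\p v_k|^2-Ck^3\int\mu|v_k|^2 .
\]
Using a small multiple of this inequality, together with $\mathcal R\ge0$, we get
\begin{equation}\label{pestov}
\|\cG m\|^2-\|\cG'm\|^2\ge I^2/C.
\end{equation}

Next, expand
\begin{equation}\label{expand}
\begin{aligned}
\|\mathsf Pm\|^2-\|(\square^*+2\cG')m\|^2={}&4\big(\|\cG m\|^2-\|\cG'm\|^2\big)+\|\square m\|^2-\|\square^*m\|^2\\
&+4\Re\langle[\cG^*,\square]m,m\rangle+8\Re\langle\square^*m,\lambda\ell_iK_i^*m\rangle .
\end{aligned}
\end{equation}
In degree $k$ we have $\square=e^\psi\Delta e^{-\psi}$ with $\psi=k\ell$ convex. The usual commutator identity gives
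\[
\|\square m_k\|^2-\|\square^*m_k\|^2=\int\Big(8\psi_{ij}\langle\p_im_k,\p_jm_k\rangle+(8\psi_{ij}\psi_i\psi_j-2\Delta^2\psi)|m_k|^2\Big)dx\ge-C\kappa^2I_k^2 .
\]
For the last two terms in \eqref{expand}, note that $[\cG^*,\square]=\nabla_jC_j+C_j\nabla_j$, where
\[
C_j=[\cG^*,\nabla_j]=2\lambda K_i^*(\ell_{ij}E-\ell_j\nabla_i^*).
\]
After one integration by parts, both terms are bounded in absolute value by
\[
C\sum_k\int\lambda\mu k\big(|\p m_k|^2+k^2\mu^2|m_k|^2\big)\,dx\le C\sup(\rho\mu^2)\,I^2\le C\kappa I^2 .
\]
For small $\kappa$, \eqref{pestov} and \eqref{expand} now give $I\le C\|\mathsf Pm\|$.

To prove \eqref{Lp}, let $1/r=1/2-1/(2n)$. H\"older's inequality gives $\|f\|_{L^{p_*}}^2\le\|\mu^{1/2}f\|\,\|\mu^{-1/2}f\|_{L^r}$. Applying the Gagliardo--Nirenberg inequality to $\mu^{-1/2}f$, we obtain
\begin{equation}\label{GN}
\|f\|_{L^{p_*}}\le C\|\mu^{1/2}f\|^{3/4}\big(\|\mu^{-1/2}\p f\|+\|\mu^{1/2}f\|\big)^{1/4}.
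\end{equation}
With $f=v_k$ this yields $\|v_k\|_{L^{p_*}}\le Ck^{-5/4}I_k$.

Put $I_0=0$ and $J_k=I_k+I_{k-1}+\|(\mathsf Pm)_k\|$. We have $\|\mu^{1/2}\p m_k\|\le Ck^{-1/2}I_k$, and the definition of $\mathsf P$ gives $\|\mu^{-1/2}\Delta m_k\|\le Ck^{1/2}J_k$. The identity $\|\p^2f\|=\|\Delta f\|$ for $f=\mu^{-1/2}m_k$ then gives $\|\mu^{-1/2}\p^2m_k\|\le Ck^{1/2}J_k$. So \eqref{GN} yields $\|\p m_k\|_{L^{p_*}}\le Ck^{-1/4}J_k$. Since $p_*\ge2$, Minkowski's inequality allows us to sum the squares over $k$, and \eqref{Lp} follows.
\end{proof}

\subsection{An estimate for functionals on solutions}
Let $p=4n$ and $W_1,W_2\in L^p(\R^n,\C^n)$. Put $\Delta_j=\Delta-W_j\cdot\nabla$. The $H^1_{\rm loc}$ solutions of $\Delta_jw=0$ lie in $W^{2,p}_{\rm loc}\subset C^1$. Write $w_x(z)=w(x+\rho(x)z)$. For a kernel $\cK(x,y)$ supported in $|y-x|<\rho(x)$ with $\int\cK\,dy=0$, define
\[
[\cK](x)=\sup\Big\{\Big|\int\cK(x,y)w(y)\,dy\Big|:\ \Delta_1w=0\text{ in }B(x,\rho(x)),\ \|\nabla w_x\|_{L^2(\B)}\le1\Big\}.
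\]

\begin{prop}\label{p:func}
There is $\eps_0>0$, depending only on $n$, with the following property. Let $\|W_1\|_{L^p}+\|W_2\|_{L^p}\le\eps_0$, and let $\cK\in H^2(dx;L^2(dy))$ have compact support in $\{|y-x|<\rho(x)\}$, with $\int\cK\,dy=0$. Then
\[
\|\lambda[\cK]\|_{L^2}\le C\|[\Delta_{2,x}\cK]\|_{L^2}.
\]
\end{prop}

\begin{proof}
\emph{Step 1. Parametrization of solutions.} Let $J=\Delta(\Delta^2)^{-1}$, where $(\Delta^2)^{-1}:H^{-2}(\B)\to H_0^2(\B)$ solves the biharmonic Dirichlet problem. Then $\Delta J=1$, and $\Pi=1-J\Delta$ is the orthogonal projection of $L^2(\B)$ onto the harmonic functions. By elliptic regularity and interpolation, $\Pi$ is bounded on $H^1$ and $J$ maps $H^{-1/4}$ to $H^{7/4}$, see \cite{LM}.

The equation $\Delta_1w=0$ means that $\Delta w_x=V_x\cdot\nabla w_x$, where $V_x(z)=\rho W_1(x+\rho z)$. We have $\|V_x\|_{L^p(\B)}\le\eps_0$. Put $W_*(x)=\lambda\|V_x\|_{L^p(\B)}$. Since $|\nabla\rho|\le1/2$, the change of variables $x\mapsto x+\rho(x)z$ gives $\|W_*\|_{L^p}\le C\eps_0$.

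Multiplication by $V_x$ maps $L^2$ to $H^{-1/4}$ with norm $O(\rho W_*)$. So for harmonic $f\in H^1(\B)$, the equation $w_x=f+J(V_x\cdot\nabla w_x)$ is solved by a Neumann series. Consequently $\Pi$ is an isomorphism from the $H^1$ solutions onto the harmonic functions in $H^1$. It fixes the constants, and
\begin{equation}\label{param}
w_x=f+w',\qquad\|w'\|_{H^{7/4}(\B)}\le C\rho W_*|f|,\qquad\|\nabla w_x\|_{L^2(\B)}\asymp|f|.
\end{equation}
Thus, up to uniform constants, we may replace the normalization in $[\cK]$ by $|f|\le1$. The solution operator $f\mapsto w_x$ depends continuously on $W_1\in L^p$, in operator norm. By mollification we may therefore assume that $W_1$, $W_2$ and $\cK$ are smooth.

\emph{Step 2. A harmonic density.} Let $\mathcal A_x=\Delta_z-V_x\cdot\nabla_z$ and $\cK_x(z)=\rho^n\cK(x,x+\rho z)$. There is a unique $\phi_x\in H_0^2(\B)$ such that $\widetilde m_x=\cK_x+\mathcal A_x^t\phi_x$ is harmonic. Indeed, this is the Dirichlet problem for $\Delta\mathcal A_x^t$, which has index zero. If $\mathcal A_x^t\phi$ is harmonic, it annihilates all solutions $w_x$, and hence their projections $\Pi w_x$. So $\mathcal A_x^t\phi=0$, and $\phi=0$ since $V_x$ is small. By elliptic regularity, $\phi_x$ and $\widetilde m_x$ are smooth in $(x,z)$ up to $|z|=1$. They have compact support in $x$, and $\int\widetilde m_x\,dz=0$.

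Let $(\cdot,\cdot)$ be the bilinear form associated with the norm of $\cH$, and define $m(x)\in\cH$ by $(m(x),f)=\int_\B\widetilde m_xf\,dz$. Then $m$ is as in Lemma \ref{l:free}, and $|m|\asymp[\cK]$. For any $u\in\cH$ with rapidly decreasing components,
\begin{equation}\label{pair}
|(u,\Pi\psi)|\le C|E^{1-\varsigma}u|\,\|\psi\|_{H^\varsigma(\B)},\qquad\varsigma=\tfrac34,\ -\tfrac14 .
\end{equation}
For $\varsigma=3/4$ this follows by interpolation between $\varsigma=0$ and $\varsigma=1$. For $\varsigma=-1/4$ it holds because the harmonic density of $u$, with components $n_k(2k+n)u_k$, has $H^{1/4}$ norm at most $C|E^{5/4}u|$.

\emph{Step 3. The equation for $m$.} Fix a point $x_1$ and a harmonic polynomial $f$. The corresponding solution $w$ is smooth on the closed ball of radius $\rho(x_1)$ about $x_1$. Extend it smoothly. Then
\[
\int\cK(x,y)w(y)\,dy=(m(x),\Pi w_x)-\int_\B\phi_x\,\mathcal A_xw_x\,dz,
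\]
and the last term vanishes to infinite order at $x_1$. We have $\p_iw_x=Y_iw_x$, where $Y_i=\lambda\p_{z_i}-\ell_iE$. Hence, at $x_1$,
\begin{align*}
\int(\Delta_{2,x}\cK)w\,dy={}&(\Delta m,f)+2(\p_im,\Pi Y_iw_x)+\big(m,\Pi((\p_iY_i)+Y_iY_i)w_x\big)\\
&-W_{2,i}\big((\p_im,f)+(m,\Pi Y_iw_x)\big).
\end{align*}
Insert $w_x=f+w'$. The terms with $f$ in the first line add up to $(\mathsf Pm,f)$. By \eqref{param},
\[
\|Y_iw'\|_{H^{3/4}}\le CW_*|f|,\qquad\|((\p_iY_i)+Y_iY_i)w'\|_{H^{-1/4}}\le C\lambda W_*|f|.
\]
Using \eqref{pair} and $W_*\le\lambda$, and taking the supremum over $|f|\le1$, we obtain
\[
|\mathsf Pm|\le C[\Delta_{2,x}\cK]+C(W_*+|W_2|)\big(|E^{1/4}\p m|+\lambda|E^{5/4}m|\big).
\]
By H\"older's inequality and \eqref{Lp}, the $L^2$ norm of the last term is at most $C\eps_0\|\mathsf Pm\|$. It can be absorbed if $\eps_0$ is small. Finally, $\|\lambda m\|\le I\le C\|\mathsf Pm\|$.
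\end{proof}

\subsection{Proof of Proposition \ref{p:local}}
Let $H$ be as in Proposition \ref{p:cont}. If $L_1u=0$ near a point $x\in O$, put
\[
Tu(x)=\langle L_1(\chi u),H(x,\cdot)\rangle,
\]
where $\chi$ is a cutoff function with small support, equal to $1$ near $x$, and the pairing is bilinear. This does not depend on $\chi$. We have $L_2Tu=0$, and $Tu=u$ outside $\overline\B$. For balls $B'\Subset B''\subset O$, the map $T$ is bounded from the solutions in $L^2(B'')$ to $L^\infty(B')$.

Choose a solution $u_1$ of $L_1u_1=0$ without zeros near $-e_n$, and let $u_2=Tu_1$. By continuity $u_2(-e_n)=u_1(-e_n)\ne0$. Near $-e_n$ we then have
\begin{equation}\label{normal}
L_j(u_jw)=-\sigma_ju_j\Delta_jw,\qquad W_j=-2\frac{\nabla u_j}{u_j}+\frac{Z_j-Z_j'-\nabla\sigma_j}{\sigma_j}\in L^p,
\end{equation}
and $W_1=W_2$ outside $\overline\B$. Restrict the $W_j$ to a ball $O'$ about $-e_n$, so small that Proposition \ref{p:func} applies to their extensions by zero. For local solutions of $\Delta_1w=0$ put $T_0w=u_2^{-1}T(u_1w)-w$. Then
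\begin{equation}\label{T0}
T_01=0,\qquad T_0w=0\text{ outside }\overline\B,\qquad\Delta_2T_0w=(W_2-W_1)\cdot\nabla w.
\end{equation}

Fix $t>0$ so small that, for large $N$, the balls $B(x,\rho(x))$ with $x\in\overline\B$ and $s(x)\le3t$ lie in a fixed compact subset of $O'$. Let $\chi$ be a smooth function of $s$, equal to $1$ for $s\le2t$ and to $0$ for $s\ge3t$.

For each $N$, the operator $\chi T_0$ is represented by a kernel $\cK$ as in Proposition \ref{p:func}. To see this, take balls $B'\Subset B''$ much smaller than $\rho$, and compose $T_0$ with the orthogonal projection of $L^2(B'')$ onto the solutions. The result is bounded from $L^2(B'')$ to $C^1(\overline{B'})$. So its kernel and the $x$--gradient of its kernel are bounded with values in $L^2(dy)$. By \eqref{T0}, the kernel has mean zero in $y$, it vanishes for $x\notin\overline\B$, and its Laplacian in $x$ lies in $L^p(dx;L^2)$. It is thus locally $H^2$ in $x$, and we patch these kernels with a partition of unity in $x$.

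On $\overline\B\cap\supp\nabla\chi$ we have $\rho\ge\kappa t^2$ for all $N$. There the commutator of $\Delta_2$ and $\chi$ contributes at most $C(1+|W_2|)$ to $[\Delta_{2,x}\cK]$. By \eqref{T0} and the interior gradient estimate, the rest is at most $C\lambda|W_1-W_2|$.

For fixed $r<0$ we have $F(r)\sim e^{Nr}$ as $N\to\infty$. Since $s\ge0$ on $\overline\B$, it follows that $\lambda\le Ce^{2Nt}$ there. Proposition \ref{p:func} gives
\[
\|\lambda[\cK]\|_{L^2}\le Ce^{2Nt}.
\]
Let $w$ be a solution of $\Delta_1w=0$ near $-e_n$, and let $O''\subset\{s<t/3\}$ be a small ball about this point. For large $N$ we have $|T_0w|\le C\rho[\cK]$ and $\lambda^2\ge e^{8Nt/3}$ in $O''$. Hence
\[
\|T_0w\|_{L^2(O'')}\le Ce^{-8Nt/3}e^{2Nt}\to0,\qquad N\to\infty .
\]
So $T_0w=0$ near $-e_n$, and \eqref{T0} gives $(W_1-W_2)\cdot\nabla w=0$ there.

The solutions with boundary values $x_1,\dots,x_n$ on a small ball have linearly independent gradients near its centre, as rescaling shows. Therefore $W_1=W_2$ near $-e_n$. By \eqref{normal}, the function $g=u_1/u_2$ has a bounded gradient there, and $L_2=hL_1g$ with $h=\sigma_2/(\sigma_1g)$. Both $g$ and $h$ equal $1$ outside $\overline\B$. Undoing the M\"obius map proves Proposition \ref{p:local}, and with it Theorem \ref{t:main}.

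\section{Transmission scattering problem. Proof of Theorem \ref{t:scat}}\label{s:scat}

Let $B'\Subset B$ be concentric balls such that $B'$ contains $\overline{D_j}$ and the supports of the potentials. Let $\chi_0\in C_0^\infty(B')$ be equal to $1$ near these sets. Denote by $G_j$ the outgoing solution operators, which are continuous by the closed graph theorem.

If an incident wave $u^i$ solves the Helmholtz equation near $\overline{B'}$, the scattered wave outside $B'$ is $-G_j[\Delta,\chi_0]u^i$. For plane waves it does not depend on $j$, by Rellich's lemma. Every such $u^i$ is a limit in $H^1(B')$ of linear combinations of plane waves, see \cite{CK}, so the same holds for all $u^i$. In particular, $G_1f=G_2f$ outside $B'$ for $f\in L^2$ with compact support outside $\overline{B'}$.

Let $u_1$ solve the first transmission problem in $B$, with $q_1-k^2$ in place of $q_1$. Take $\chi\in C_0^\infty(B)$ equal to $1$ near $\overline{B'}$. Then $\chi u_1=G_1f$ with $f=-[\Delta,\chi]u_1$. The function $G_2f+(1-\chi)u_1$ solves the second problem in $B$ and equals $u_1$ outside $B'$. By symmetry, the Cauchy data on $\p B$ agree. We apply Theorem \ref{t:main} with $\Omega=B$ and $\gamma=\p B$, and extend $g$ by $1$.

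\appendix
\section{An invisible shell}\label{s:shell}

The following example is a form of the known effect of complementary media, see \cite{Ng,NMM}. Let $D=\{r_1<|x|<r_2\}$, and let $\Omega$ contain the closed ball of radius $r_3=r_2^2/r_1$ about the origin. Take
\[
A=0,\qquad q=0,\qquad a=1,\qquad b=-1,\qquad c=-(n-2)\frac{x\cdot\nu}{|x|^2},\qquad d=0.
\]
This obstacle is genuine. On the sphere $|x|=r_j$, the conditions \eqref{tc} say that $u^+$ has the same Cauchy data as the Kelvin transform $(r_j/|x|)^{n-2}u^-(r_j^2x/|x|^2)$.

Let $u^0$ be the restriction of a solution to $\{|x|<r_1\}$. By unique continuation, $u^-$ is the Kelvin transform of $u^0$ in the inner sphere, and
\[
u^+(x)=(r_1/r_2)^{n-2}u^0(r_1^2x/r_2^2),\qquad r_2<|x|<r_3 .
\]
The right hand side is harmonic in $\{|x|<r_3\}$. So the restriction of the solution to $\{|x|>r_2\}$ extends to a harmonic function in $\Omega$. Conversely, the same formulas produce a solution from any harmonic function in $H^1(\Omega)$. Thus every such shell has the Cauchy data of the Laplacian without an obstacle, even when $\gamma=\p\Omega$.

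\end{document}
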